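\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title{Riemann surfaces and von Neumann algebras of thin Blaschke products: a short proof via monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
D.~Guo, Huang, Li and Zhao recently proved that if a thin Blaschke product $B$ is essentially injective on its critical set, then its Riemann surface $\mathcal{S}_B$ has two components and the multiplication operator $M_B$ on the Bergman space is irreducible. We give a short, self-contained proof. Their induction over the sublevel sets of $B$ is replaced by one use of the maximum principle and one use of the transitivity of the monodromy group. In a separate final section we prove their conjecture that primeness of $B$, irreducibility of $M_B$ and the two-component property are equivalent.

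\section{Introduction}

Write $\D$ for the open unit disk and $L_a^2(\D)$ for the Bergman space of holomorphic functions on $\D$ that are square integrable against the area measure $dA$. For $\varphi\in H^\infty(\D)$, let $M_\varphi$ be multiplication by $\varphi$ on $L_a^2(\D)$, and put
\[
\mathcal{V}^*(\varphi)=\{M_\varphi,M_\varphi^*\}'.
\]
The projections in this von Neumann algebra correspond to the reducing subspaces of $M_\varphi$. Thus $M_\varphi$ is \emph{irreducible} exactly when $\mathcal{V}^*(\varphi)=\mathbb{C}I$.

\subsection{Background}

When $B$ is a finite Blaschke product, $\mathcal{V}^*(B)$ is governed by the Riemann surface of the equation $B(z)=B(w)$. Douglas, Sun and Zheng \cite{DSZ} showed that its dimension is the number of components of this surface, and Douglas, Putinar and Wang \cite{DPW} showed that it is abelian. In particular, $M_B$ is reducible whenever the order of $B$ is finite and at least two.

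K.~Guo and Huang \cite{GH} carried the method over to thin Blaschke products and found that $M_B$ can then be irreducible. D.~Guo, Huang, Li and Zhao \cite{GHLZ} have now weakened the hypotheses of that result and determined the components of the surface. Their proof, the only earlier one known to us, is long. The purpose of this paper is to give a short one.

\subsection{Our main result}

An infinite Blaschke product $B$ with zeros $z_1,z_2,\ldots$ is \emph{thin} if
\begin{equation}\label{thin}
(1-|z_n|^2)|B'(z_n)|=\prod_{k\ne n}\Big|\frac{z_k-z_n}{1-\overline{z}_kz_n}\Big|\longrightarrow 1\qquad(n\to\infty).
\end{equation}
Let $Z(B')$ be the set of critical points of $B$ in $\D$, let $\mathcal{E}_B=B(Z(B'))$, and set
\[
\mathcal{S}_B=\{(z,w)\in\D^2: B(z)=B(w)\notin\mathcal{E}_B\}.
\]
One calls $B$ \emph{essentially injective} on its critical set if it is injective on $Z(B')\setminus F$ for some finite set $F$. We reprove the following theorem.

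\begin{thm}[{\cite[Theorem 1.5]{GHLZ}}]\label{main}
If a thin Blaschke product $B$ is essentially injective on its critical set, then $\mathcal{S}_B$ has exactly two components, and $\mathcal{V}^*(B)=\mathbb{C}I$. In other words, $M_B$ is also irreducible on $L_a^2(\D)$.
\end{thm}

The irreducibility was obtained in \cite[Theorem 4.1]{GH} under the further assumption that all but finitely many critical points are simple.

An inner function is \emph{prime} if it is not a composition of two inner functions neither of which is a M\"obius map. Our framework also settles Conjectures 1.2 and 1.4 of \cite{GHLZ}.

\begin{thm}\label{prime}
For a thin Blaschke product $B$, the following are equivalent:
\begin{itemize}
\item[\emph{(1)}] $B$ is prime;
\item[\emph{(2)}] $\mathcal{V}^*(B)=\mathbb{C}I$;
\item[\emph{(3)}] $\mathcal{S}_B$ has exactly two components.
\end{itemize}
\end{thm}

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are in \cite[Proposition 4.3]{GHLZ}. The new part is $(1)\Rightarrow(3)$.

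\subsection{The strategy for our main theorem}

The proof in \cite{GHLZ} starts with finite Blaschke products. It follows the components of $\{|B|<t\}$ through every critical level, distinguishes cases according to how these components touch, and then passes to thin products by exhaustion.

We use a single level $t$ and no result on the surfaces of finite Blaschke products. The components of $\mathcal{S}_B$ are the orbits of the monodromy group on pairs of points of a fiber. Let $Y$ be the part of the fiber in one large component of $\{|B|<t\}$. By thinness, some other point $c$ of the fiber is fixed by all loops in $t\D$, so $\{c\}\times Y$ lies in one orbit. We move $c$ by the standard generators of the group until one of them disturbs $Y$. That generator is a single cycle, and by the maximum principle it meets $Y$ in only one point. This puts all pairs of distinct points of $Y$ in the same orbit.

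Several ingredients have precedents. Monodromy groups were used to study composition by Ritt \cite{Ritt}, and for finite Blaschke products by Cowen \cite{Cow}; see \cite[Section 8]{Xu} for their relation to $\mathcal{S}_B$ in the finite case. Moving one point of a pair while the other stays fixed is the idea behind the gluing technique of \cite{GH,GHLZ}. Lemma \ref{one} below is a simple substitute for the tree structure described in \cite[Section 2.3]{GHLZ}. Lemma \ref{sheets} and Proposition \ref{irr} are known, and we include proofs so that Theorem \ref{main} rests only on textbook complex analysis and covering space theory.

Section \ref{sect2} sets up the monodromy group, and Section \ref{sect3} proves Theorem \ref{main}. Section \ref{sect4} proves Theorem \ref{prime} and is not used elsewhere. From now on $B$ is a thin Blaschke product, and $\{|B|<t\}$ stands for $\{z\in\D:|B(z)|<t\}$.

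\section{Some preliminaries}\label{sect2}

\subsection{Thin Blaschke products}

Thinness enters only through the next lemma. It is a variant of a lemma of Hoffman \cite[Chapter X, Lemma 1.4]{Gar}; compare \cite[Propositions 2.1 and 2.3]{GH}.

\begin{lem}\label{sheets}
For $0<t<1$, the set $\{|B|<t\}$ is the disjoint union of an open set $W$ and infinitely many domains $V_n$, all relatively compact in $\D$, such that $B$ maps each $V_n$ conformally onto $t\D$.
\end{lem}

\begin{proof}
Choose automorphisms $\varphi_n$ of $\D$ with $\varphi_n(0)=z_n$ and $(B\circ\varphi_n)'(0)\ge0$. These derivatives tend to $1$ by \eqref{thin}. By Montel's theorem and the Schwarz lemma, $B(\varphi_n(z))\to z$ locally uniformly.

Fix $t<r<s<1$, and take $N$ such that $|B(\varphi_n(z))-z|<s-r$ for $|z|=s$ and $n>N$. For $n>N$ put $D_n=\varphi_n(s\D)$. Then $|B|>r$ on $\partial D_n$, and by Rouch\'e's theorem $B$ takes each value in $t\D$ exactly once in $D_n$. Hence $V_n=D_n\cap\{|B|<t\}$ is a component of $\{|B|<t\}$, mapped conformally onto $t\D$. Its only zero of $B$ is the simple zero $z_n$, so these components are distinct.

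Let $W$ be the union of the other components, and let $B_m$ be the product of the first $m$ factors of $B$. For $m>N$, the function $B_m/B_N$ has no zeros in $\overline{\D}\setminus\bigcup_{N<n\le m}D_n$, and has modulus at least $r$ on the boundary of this set. By the minimum principle, $|B_m|\ge r|B_N|$ on this set, which contains $W$. Letting $m\to\infty$ gives $|B_N|<t/r<1$ on $W$. As $B_N$ is a finite Blaschke product, $W$ is relatively compact.
\end{proof}

It follows that $\{|B|<t\}$ contains only finitely many critical points, and that $B:W\to t\D$ is proper. So $\mathcal{E}_B$ and $B^{-1}(\mathcal{E}_B)$ have no accumulation points in $\D$, and
\[
B:E\to\D\setminus\mathcal{E}_B,\qquad E=\D\setminus B^{-1}(\mathcal{E}_B),
\]
is a covering map with infinite fibers. Over a small disk centered at $v\in\mathcal{E}_B$, each sheet of $B$ has the form $\zeta\mapsto v+\zeta^k$ in a suitable coordinate, and $k=1$ on all but finitely many sheets.

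\subsection{The monodromy group}

Fix $w_0\in\D\setminus\mathcal{E}_B$ lying on no line through two points of $\mathcal{E}_B$, and let $X=B^{-1}(w_0)$. By path lifting, loops in $\D\setminus\mathcal{E}_B$ based at $w_0$ permute the infinite set $X$. These permutations form the \emph{monodromy group} $G$.

For $v\in\mathcal{E}_B$, let $g_v\in G$ come from the loop that follows the segment $[w_0,v]$ almost to $v$, circles $v$ once, and returns. For $|w_0|<t<1$, the loops with $|v|<t$ generate the fundamental group of $t\D\setminus\mathcal{E}_B$. Put $G_t=\langle g_v:|v|<t\rangle$. We use three standard facts.

\begin{itemize}
\item[(M1)] \emph{The group $G$ is generated by the $g_v$ and is transitive on $X$. If $\Omega$ is a component of $\{|B|<t\}$, then $X\cap\Omega$ is an orbit of $G_t$.}

Indeed, every loop lies in some $t\D$, the sets $E$ and $E\cap\Omega$ are connected, and a lift of a path in $t\D$ that starts in $\Omega$ stays in $\Omega$.

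\item[(M2)] \emph{The cycles of $g_v$ correspond to the points $p\in B^{-1}(v)$. The cycle of $p$ consists of the initial points of the lifts of $[w_0,v]$ that end at $p$, and it is nontrivial exactly when $B'(p)=0$.}

This is read off from the form $v+\zeta^k$. In particular, $g_v$ moves only finitely many points.

\item[(M3)] \emph{The components of $\mathcal{S}_B$ correspond to the orbits of $G$ on $X\times X$.}

Indeed, $(z,w)\mapsto B(z)$ is a covering of $\D\setminus\mathcal{E}_B$ by $\mathcal{S}_B$ with fiber $X\times X$.
\end{itemize}

The diagonal of $X\times X$ is one orbit. So $\mathcal{S}_B$ has exactly two components if and only if $G$ is \emph{doubly transitive}, that is, transitive on ordered pairs of distinct points.

\section{Proof of our main result}\label{sect3}

\subsection{The components of $\mathcal{S}_B$}

\begin{lem}\label{one}
Let $\Omega$ be a component of $\{|B|<t\}$, and let $v\in\mathcal{E}_B$ with $|w_0|<t\le|v|$. Then each cycle of $g_v$ contains at most one point of $\Omega$.
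\end{lem}

\begin{proof}
Otherwise, by (M2), two lifts $\sigma_1,\sigma_2$ of $[w_0,v]$ start in $\Omega$ and end at the same point $p$. They are simple arcs that meet only at $p$, and $p\notin\Omega$. Join $\sigma_1$ to $\sigma_2$ by a simple arc in $\Omega$ that meets them only at its ends. Together with the final portions of $\sigma_1$ and $\sigma_2$, it forms a Jordan curve $\Gamma$ through $p$. We have $|B|\le|v|$ on $\Gamma$, and hence inside $\Gamma$.

Write $B=v+\zeta^k$ near $p$. The curve $\Gamma$ meets a small disk $\{|\zeta|<\varepsilon\}$ in two radii with the same image under $\zeta^k$. They bound two sectors, each of angle at least $2\pi/k$, and one of these lies inside $\Gamma$. But $B$ maps the closure of that sector onto a neighborhood of $v$, which contradicts $|B|\le|v|$.
\end{proof}

\begin{prop}\label{double}
If $B$ is essentially injective on its critical set, then $G$ is doubly transitive.
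\end{prop}

\begin{proof}
Take any two ordered pairs of distinct points of $X$. Choose a closed disk $K\subset\D$ containing these points and the exceptional set $F$, and fix $t$ with $\max_K|B|<t<1$. Let $\Omega$ be the component of $\{|B|<t\}$ containing $K$, and put $Y=X\cap\Omega$. It suffices to show that all pairs of distinct points of $Y$ lie in one orbit of $G$.

By Lemma \ref{sheets}, there is a point $c\in X\setminus Y$ lying in some $V_n$. By (M1), $G_t$ fixes $c$ and is transitive on $Y$. So $\{c\}\times Y$ lies in a single orbit $\mathcal{O}$ of $G$, which is not the diagonal. The set
\[
C=\{x\in X:\{x\}\times Y\subseteq\mathcal{O}\}
\]
contains $c$ and is disjoint from $Y$. Since $G$ is transitive and is generated by the permutations $g_v$, which have finite order, there are $x\in C$ and $v\in\mathcal{E}_B$ with $g_vx\notin C$.

This forces $g_vY\ne Y$, so $|v|\ge t$. Thus $v\notin B(F)$, only one critical point lies over $v$, and $g_v$ is a single cycle by (M2). This cycle moves $x$ and some $a\in Y$, and by Lemma \ref{one} it fixes $Y\setminus\{a\}$ pointwise. Applying to $\{x\}\times(Y\setminus\{a\})$ a power of $g_v$ that sends $x$ to $a$, we obtain
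\[
\{a\}\times(Y\setminus\{a\})\subseteq\mathcal{O}.
\]
As $Y$ is an orbit of $G_t$, the same holds with any point of $Y$ in place of $a$.
\end{proof}

\subsection{The von Neumann algebra $\mathcal{V}^*(B)$}

The next statement is a case of \cite[Proposition 3.7]{GH}. The proof is a condensed form of the argument of \cite{DSZ} and \cite[Section 3]{GH}.

\begin{prop}\label{irr}
If $G$ is doubly transitive, then $\mathcal{V}^*(B)=\mathbb{C}I$.
\end{prop}

\begin{proof}
Let $\Delta\subset\D\setminus\mathcal{E}_B$ be a disk centered at $w_0$. For $x\in X$, let $\beta_x$ be the branch of $B^{-1}$ on $\Delta$ with $\beta_x(w_0)=x$. For $f\in L_a^2(\D)$ put $f_x=(f\circ\beta_x)\beta_x'$. A change of variables gives $\sum_x\int_\Delta|f_x|^2\,dA\le\|f\|^2$, so $\sum_x|f_x|^2$ converges locally uniformly by the mean value inequality. The same is true on every disk in $\D\setminus\mathcal{E}_B$. The bounded functions $e_a(z)=(B(z)-w_0)/(z-a)$, $a\in X$, satisfy $(e_a)_x(w_0)=\delta_{ax}$.

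Let $T\in\mathcal{V}^*(B)$ and $f,h\in L_a^2(\D)$. Then $\langle B^mTf,B^nh\rangle=\langle B^mf,B^nT^*h\rangle$ for all $m,n\ge0$. By the Stone--Weierstrass theorem, the measures $(Tf)\overline{h}\,dA$ and $f\,\overline{T^*h}\,dA$ have the same image under $B$. Comparing the densities of these images on $\Delta$ gives
\[
\sum_x(Tf)_x(w)\,\overline{h_x(w')}=\sum_xf_x(w)\,\overline{(T^*h)_x(w')}
\]
for $w=w'\in\Delta$. Both sides are holomorphic in $w$ and antiholomorphic in $w'$, so the identity holds for all $w,w'\in\Delta$. Taking $h=e_a$ and $w'=w_0$, we get
\begin{equation}\label{rep}
(Tf)_a=\sum_xc_{a,x}f_x\quad\text{on }\Delta,\qquad\sum_x|c_{a,x}|^2<\infty,
\end{equation}
with constants $c_{a,x}$ independent of $f$.

Continue \eqref{rep} term by term along a loop inducing $g\in G$. This is allowed by the locally uniform convergence above, and it gives $(Tf)_{ga}=\sum_xc_{a,x}f_{gx}$. Comparing with \eqref{rep} for the point $ga$, at $w_0$ and with $f=e_{gx}$, we find $c_{ga,gx}=c_{a,x}$. By double transitivity, the infinitely many numbers $c_{a,x}$ with $x\ne a$ are equal. Being square summable, they vanish. So $Tf=c_{a,a}f$ on $\beta_a(\Delta)$, and therefore $T=c_{a,a}I$.
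\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{main}.}}]
By Proposition \ref{double}, $G$ is doubly transitive. Hence $\mathcal{S}_B$ has exactly two components by (M3), and $\mathcal{V}^*(B)=\mathbb{C}I$ by Proposition \ref{irr}.
\end{proof}

\section{Primeness and the two-component property}\label{sect4}

We now drop the assumption of essential injectivity. By (M1) and (M2), the group $G$ is still \emph{finitary}: each of its elements moves only finitely many points. The following lemma can be deduced from Wielandt's theorem that an infinite primitive finitary group contains the alternating group; see \cite{Wie,Neu}. We give a direct proof.

\begin{lem}\label{blocks}
Let $G$ be a transitive finitary permutation group on an infinite set $X$. If $G$ is not doubly transitive, then it preserves a partition of $X$ into sets of the same finite size $m\ge2$.
\end{lem}

\begin{proof}
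Fix $x\in X$, let $H$ be its stabilizer, and write $\sim$ for equivalence of pairs under $G$. We first show that $H$ has at most one infinite orbit.

Suppose that $Hy$ and $Hz$ are infinite. Choose elements of $G$ sending $x$ to $y$ and to $z$, each moving at most $d$ points, and let $n>2d$. Conjugating by $H$, we obtain $g_1,\ldots,g_n,h_1,\ldots,h_n\in G$, each moving at most $d$ points, such that the $y_i=g_ix$ are distinct points of $Hy$ and the $z_j=h_jx$ are distinct points of $Hz$. At most $2dn<n^2$ pairs $(i,j)$ have $g_iz_j\ne z_j$ or $h_jy_i\ne y_i$. For any other pair,
\[
(x,z)\sim(x,z_j)\sim(y_i,z_j)\sim(y_i,x)\sim(y,x).
\]
The case $z=y$ gives $(x,y)\sim(y,x)$. Hence $(x,z)\sim(x,y)$, that is, $Hz=Hy$.

Since $G$ is not doubly transitive, $H$ has at least two orbits in $X\setminus\{x\}$. So one of them, say $\{y_1,\ldots,y_k\}$, is finite. Consider the $G$-invariant directed graph on $X$ whose edges are the pairs equivalent to $(x,y_1)$. The edges leaving $x$ end at $y_1,\ldots,y_k$. Let $R(z)$ consist of $z$ and all vertices reachable from $z$, and choose $g_i\in G$ with $g_ix=y_i$.

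If $z\in R(x)\setminus\{x\}$, then for some $i$ the directed distance from $y_i$ to $z$ is less than that from $x$ to $z$. Hence $g_i$ moves $z$. This shows that $R(x)$ is finite. By transitivity, all the sets $R(z)$ have the same size $m\ge2$. If $z'\in R(z)$, then $R(z')\subseteq R(z)$, and so $R(z')=R(z)$. These sets form the required partition.
\end{proof}

To turn such a partition into a factorization, we multiply local inverses together, as in \cite{Tho} and \cite[Lemma 4.1]{DPW}.

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{prime}.}}]
The implication $(3)\Rightarrow(2)$ is Proposition \ref{irr}, and $(2)\Rightarrow(1)$ is proved in \cite[Proposition 4.3]{GHLZ}. Suppose that (3) fails. We show that $B$ is not prime. After composing $B$ with an automorphism of $\D$, we may assume that $0\in X$.

Lemma \ref{blocks} gives a $G$-invariant partition of $X$ into classes of size $m\ge2$. Transport it to every fiber in $E$ by path lifting; by invariance, the result does not depend on the path. Let $[z]$ be the class of $z\in E$. Its points are locally holomorphic functions of $z$ with nonzero derivatives. Thus
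\[
u(z)=\prod_{\zeta\in[z]}\zeta
\]
is holomorphic and bounded by $1$ on $E$, and extends holomorphically to $\D$.

Given $0<r<1$, choose $t<1$ and a component $\Omega$ of $\{|B|<t\}$ containing $r\D\cup[0]$. A class that meets $\Omega$ is obtained from $[0]$ by lifting a path in $t\D$, so it lies in $\Omega$. Hence $|u|\ge r^m$ on $E\setminus\Omega$. As $\Omega$ is relatively compact by Lemma \ref{sheets}, we conclude that $|u(z)|\to1$ as $|z|\to1$. So $u$ is a finite Blaschke product.

Suppose that $u(z)=0$, and let $\xi_j\to z$ with $\xi_j\in E$. Then there are $\zeta_j\in[\xi_j]$ tending to $0$, so $B(z)=B(0)=w_0$. Thus $z\in E$, and then $z\in[0]$. At each point of $[0]$, exactly one factor of $u$ vanishes, and it does so to first order. So $u$ has order $m$, and every class is a full fiber of $u$. The bounded holomorphic function
\[
\eta(\lambda)=\frac1m\sum_{u(z)=\lambda}B(z),\qquad\lambda\in\D,
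\]
with the sum counted with multiplicity, therefore satisfies $B=\eta\circ u$ on $E$, and hence on $\D$.

Since $B$ is inner and $u$ maps the unit circle onto itself and is locally conformal there, $\eta$ is inner. It has infinitely many zeros because $B$ does. Thus neither $\eta$ nor $u$ is a M\"obius map, and $B$ is not prime.
\end{proof}

\end{document}
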